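\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Doubling filtrations for nondoubling measures]{Doubling filtrations for nondoubling measures \\ ---a direct construction---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conde-Alonso and Parcet proved that every measure of polynomial growth admits a two-sided atomic filtration whose atoms are comparable to doubling balls and satisfy a weak regularity estimate. Their proof is a modification of the David-Mattila construction. We give a short and self-contained proof which does not use that construction. We take a net of doubling balls at each scale and attach every ball to the nearest ball of the first larger scale which has one nearby. The atoms are the unions of descendants in the resulting tree. The argument gives $(\alpha,\beta)$-doubling atoms for all $\alpha \ge 5$ and $\beta > \alpha^d$, improves the geometric constants and extends to upper doubling metric measure spaces.
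\end{abstract}

\maketitle

\addtolength{\parskip}{+1ex}

\section*{\bf Introduction}

A nonzero Borel measure $\mu$ on $\R^d$ has $n$-polynomial growth, for some $n>0$, when after normalization
$$
\mu(B(x,r)) \le r^n \quad \mbox{for all } x \in \R^d \mbox{ and } r>0.
$$
Such a measure may be far from doubling. Nevertheless, for $\beta > \alpha^d$ it has plenty of $(\alpha,\beta)$-doubling balls, that is, balls with $\mu(\alpha B) \le \beta \mu(B)$. Tolsa's theory of the space RBMO \cite{T} is built on them. Conde-Alonso and Parcet \cite{CP} discovered that doubling balls can be organized into a martingale filtration. From this they obtained a martingale BMO space containing RBMO, a sparse bound for nondoubling Calder\'on-Zygmund operators and endpoint estimates for operator valued functions.

Their filtration is extracted from the lattice of David and Mattila. One goes through the long proof of \cite[theorem 3.2]{DM} with a different initial choice of balls, discards the cubes which are not doubling, and controls the remaining ones by means of \cite[lemmas 5.28 and 5.31]{DM}. The adjacent filtrations in \cite{C} are produced in the same way, and recent papers such as \cite{LT,MMP} still obtain their doubling cells from variants of that lattice. Volberg and Zorin-Kranich \cite{VZ} noticed that its small boundary property is not needed for sparse domination. On the real line they bypassed the first steps of the construction, although they rely on \cite{DM} for the rest. We know of no earlier proof of the theorem of Conde-Alonso and Parcet which is independent of the David-Mattila lattice. The aim of this paper is to give an elementary one.

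\noindent \textbf{A. The filtration.} Balls are open, and $x_B$ and $r(B)$ denote the center and the radius of $B$. As in \cite[section 1]{CP}, atoms and inclusions in theorems \ref{thmA} and \ref{thmB} are understood modulo $\mu$-null sets. This convention cannot be avoided, see remark \ref{remnull}. Note also that $n \le d$, since a bounded set is covered by $O(r^{-d})$ balls of small radius $r$ and $\mu \ne 0$.

\begin{ltheorem} \label{thmA}
Assume that $\mu$ has $n$-polynomial growth on $\R^d$, and let $\alpha \ge 5$ and $\beta > \alpha^d$. There are atomic $\sigma$-algebras $\{\Sigma_k : k \in \Z\}$ on $\supp(\mu)$, whose atoms form a family $\Pi(\Sigma)$, such that$\hskip1pt:$
\begin{itemize}
\item[\emph{i)}] $\Sigma_k \subset \Sigma_{k+1}$ for all $k \in \Z$.

\item[\emph{ii)}] $\bigcup_k L_\infty(\Sigma_k,\mu)$ is weak-$*$ dense in $L_\infty(\mu)$.

\item[\emph{iii)}] Each $Q \in \Pi(\Sigma)$ has an $(\alpha,\beta)$-doubling ball $B_Q$, centered on $\supp(\mu)$, for which
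$$
B_Q \subset Q \subset 5B_Q.
$$

\item[\emph{iv)}] Each atom $Q \neq \supp(\mu)$ is strictly contained in a smallest atom $R$, and
$$
\int_{\alpha B_R \setminus 6B_Q} \frac{d\mu(y)}{|x-y|^n} \, \le \, \frac{2 \, (11\alpha)^n}{1-\alpha^n/\beta} \quad \mbox{for all } x \in Q.
$$

\item[\emph{v)}] Each bounded subset of $\supp(\mu)$ lies in an atom.
\end{itemize}
\end{ltheorem}

This contains \cite[theorem A]{CP}, which asserts i)--iv) for some $\alpha,\beta > 100$ with $28$ and $56$ in place of $5$ and $6$. If $\supp(\mu)$ is itself an atom $Q$, then $\mu$ vanishes outside $6B_Q$ and there is nothing to estimate in iv). Property v) is the absence of quadrants, which is used in \cite{CP} for interpolation. The values $\alpha = 2 \cdot 28^2$ and $\beta = \alpha^{d+1}$ chosen there for the applications are in our range.

The simplification comes from never constructing the cubes which would later be discarded. At scale $\alpha^{-k}$ we take a net among the centers of doubling balls only. This net may miss most of the support, or even be empty, so we let a ball skip scales until it finds a parent nearby. If a scale is skipped, the concentric ball of that scale cannot be doubling, and iv) reduces to a geometric series. Moreover, two selected balls can only meet when one descends from the other. This makes the atoms disjoint, and it also takes the place of a covering lemma when we show that they exhaust the measure. We need no estimates near the boundaries of the atoms and no differentiation theorem.

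Several ingredients are borrowed. Nets, nearest parents and cubes defined as unions of descendant balls come from Christ's construction for doubling measures \cite{Ch}, as does the idea that the uncovered set is null because it has holes of substantial measure at small scales. Keeping a fixed point among the centers is a device found in \cite{HK,KRS} and, for doubling balls, in \cite{CP}. The existence of large and small doubling balls and the decay of density along concentric nondoubling balls are standard facts from \cite{T}, see also \cite{H}. All that we use of these is proved below. Our contribution is the observation that Christ's scheme works for incomplete nets of doubling balls once parents may skip scales, and that it then gives theorem \ref{thmA} directly.

\noindent \textbf{B. Metric spaces.} It is stated in \cite{CP} that the filtration also exists in Hyt\"onen's framework \cite{H}, and our proof covers this case too. A metric space $(X,\rho)$ is geometrically doubling with exponent $d$ if every $r$-separated subset of a ball of radius $t \ge r$ has at most $C_X (t/r)^d$ points. A Borel measure $\mu$ on $X$ is upper doubling if there is a function $\lambda : X \times (0,\infty) \to (0,\infty)$, nondecreasing in the second variable, and a number $n>0$ such that
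$$
\mu(B(x,r)) \le \lambda(x,r) \quad \mbox{and} \quad \lambda(x,2r) \le 2^n \lambda(x,r).
$$

\begin{ltheorem} \label{thmB}
Let $(X,\rho)$ and $\mu \ne 0$ be as above, and let $\alpha \ge 5$ and $\beta > \alpha^{\max\{d,n\}}$. Then theorem \emph{\ref{thmA}} holds in $X$, with the estimate in \emph{iv)} replaced by
$$
\int_{\alpha B_R \setminus 6B_Q} \frac{d\mu(y)}{\lambda(x,\rho(x,y))} \, \lesssim_{n,\alpha,\beta} \, 1 \quad \mbox{for all } x \in Q.
$$
\end{ltheorem}

\section{\bf A tree of doubling balls and its filtration} \label{sectree}

Fix $\mu$, $\alpha$ and $\beta$ as in theorem \ref{thmA} and put $r_k = \alpha^{-k}$ for $k \in \Z$. From now on, a \emph{doubling ball} is an $(\alpha,\beta)$-doubling ball centered on $\supp(\mu)$. In particular it has positive measure. The scales are chosen so that, for $x \in \supp(\mu)$,
\begin{equation} \label{eqnd}
B(x,r_k) \mbox{ is not doubling} \quad \Longleftrightarrow \quad \mu(B(x,r_k)) < \beta^{-1} \mu(B(x,r_{k-1})).
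\end{equation}
Relations between sets in the proofs below are exact, and not just valid modulo null sets.

We shall equip a family $\B$ of balls with a map $B \mapsto \widehat{B}$, which assigns to each ball a \emph{parent} in $\B$ of strictly larger radius. The \emph{ancestors} of $B$ are $B$ itself, its parent, the parent of its parent and so on. We write $B \preceq B'$ when $B'$ is an ancestor of $B$. This is a partial order, in which any two ancestors of a given ball are comparable.

\begin{proposition} \label{proptree}
There are countable families $\B_k$ of doubling balls of radius $r_k$, and a parent map on $\B = \bigcup_{k \in \Z} \B_k$, with the following properties$\hskip1pt:$
\begin{itemize}
\item[\emph{a)}] If $B \preceq B'$, then $5B \subset 5B'$.

\item[\emph{b)}] Two balls of $\B$ which meet are comparable.

\item[\emph{c)}] Every bounded set lies in a ball of $\B$, and any two balls of $\B$ have a common ancestor.

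\item[\emph{d)}] Almost every point belongs to balls of $\B$ of arbitrarily small radius.

\item[\emph{e)}] If $B \in \B_k$ and $\widehat{B} \in \B_j$, then $\mu(B(x_B,r_i)) \le \beta^{j-i} \mu(B(x_B,r_j))$ for $j \le i < k$.
\end{itemize}
\end{proposition}

The proof uses the following well-known fact \cite{H,T}.

\begin{lemma} \label{lemdoub}
For every $x \in \supp(\mu)$, the ball $B(x,r_k)$ is doubling for infinitely many $k<0$. For almost every $x$, it is doubling for infinitely many $k>0$.
\end{lemma}

\begin{proof}
If the first assertion failed, \eqref{eqnd} would give $\mu(B(x,\alpha^m)) \ge c \beta^m$ for some $c>0$ and all large $m$. This contradicts the growth condition, as $\beta > \alpha^n$. For the second one, it suffices to show that a bounded set $E \subset \supp(\mu)$ is null if, for some $m$, no ball $B(x,r_k)$ with $x \in E$ and $k > m$ is doubling. By \eqref{eqnd}, these balls have measure $O(\beta^{-k})$, uniformly in $x \in E$. Those centered on a maximal $r_k$-separated subset of $E$ cover $E$, and there are $O(\alpha^{kd})$ of them. Since $\beta > \alpha^d$, we conclude by letting $k \to \infty$.
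\end{proof}

\begin{proof}[Proof of proposition \ref{proptree}]
Fix $o \in \supp(\mu)$. The construction consists of two rules:
\begin{itemize}
\item $\B_k$ is a maximal family of doubling balls of radius $r_k$ whose centers are at mutual distances at least $4r_k$. We require that it contain $B(o,r_k)$ whenever this ball is doubling.

\item Given $B \in \B_k$, take the largest $j<k$ such that $x_B \in 4B'$ for some $B' \in \B_j$. Then $\widehat{B}$ is a ball of $\B_j$ whose center is nearest to $x_B$, with ties broken arbitrarily.
\end{itemize}
By lemma \ref{lemdoub}, $\B$ contains arbitrarily large balls centered at $o$, so the index $j$ exists. A bounded set contains only finitely many centers of $\B_j$, so $\B_j$ is countable and a nearest center exists too.

\noindent a) We have $x_B \in 4\widehat{B}$ and $5r(B) \le r(\widehat{B})$. Hence $5B \subset 5\widehat{B}$, and we iterate.

\noindent b) Distinct balls of the same radius are disjoint, so suppose that $B$ meets $B' \in \B_j$ and $r(B) < r_j$. Let $A$ be the largest ancestor of $B$ with $r(A) < r_j$. By a), $5A$ meets $B'$, and therefore
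$$
|x_A - x_{B'}| < 5r(A) + r_j \le 2r_j.
$$
The second rule now gives $r(\widehat{A}) \le r_j$, so $\widehat{A} \in \B_j$ by the choice of $A$. By separation, all the centers of $\B_j$ other than $x_{B'}$ are at distance greater than $2r_j$ from $x_A$. Thus $\widehat{A} = B'$ and $B \preceq B'$.

\noindent c) A large enough ball of $\B$ centered at $o$ contains any given bounded set. In particular, it can be taken to contain any two given balls, and then it is an ancestor of both by b).

\noindent d) It is enough to prove that, for each $m \ge 1$, the closed bounded set
$$
F = \overline{B(o,m)} \setminus \bigcup \big\{ B \in \B : r(B) \le r_m \big\}
$$
is null. Given $0 < \delta \le r_m$, consider the balls $B \in \B$ with $r(B) \le \delta$ and $5B \cap F \ne \emptyset$. Their dilates $5B$ cover almost all of $F$. Indeed, for almost every $x$ there is a doubling ball $B(x,r_k)$ with $r_k \le \delta$, and then $x \in 4B$ for some $B \in \B_k$ by the maximality of $\B_k$. Let $\mathcal{M}$ consist of the $\preceq$-maximal balls among those considered. A ball has only finitely many ancestors of radius at most $\delta$, so by a) the dilates $5B$ with $B \in \mathcal{M}$ still cover almost all of $F$. The balls of $\mathcal{M}$ are pairwise disjoint by b), they do not meet $F$, and they lie within distance $6\delta$ of it. Since $\alpha \ge 5$, we get
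$$
\mu(F) \le \sum_{B \in \mathcal{M}} \mu(5B) \le \beta \sum_{B \in \mathcal{M}} \mu(B) \le \beta \, \mu \big( \{ y : 0 < \dist(y,F) < 6\delta \} \big).
$$
The sets on the right have finite measure and decrease to the empty set as $\delta \to 0$. Hence $\mu(F) = 0$.

\noindent e) Let $j<i<k$. By the second rule, $x_B$ is at distance at least $4r_i$ from all the centers of $\B_i$. Since $\B_i$ is maximal, $B(x_B,r_i)$ is not doubling. Now iterate \eqref{eqnd}.
\end{proof}

The filtration is given by the generations of this tree.

\begin{proof}[Proof of theorem \ref{thmA}]
Let $\Omega$ be the Borel set of points of $\supp(\mu)$ which belong to arbitrarily small balls of $\B$. By d) its complement is null, so it is dense in $\supp(\mu)$. For $B \in \B$ define
$$
Q(B) = \Omega \cap \bigcup_{A \preceq B} A.
$$
Clearly $Q(B) \subset Q(\widehat{B})$, and a) gives
\begin{equation} \label{eqballs}
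\Omega \cap B \subset Q(B) \subset 5B.
\end{equation}
Moreover,
\begin{equation} \label{eqcomp}
Q(B) \cap Q(B') \ne \emptyset \quad \Longrightarrow \quad B \mbox{ and } B' \mbox{ are comparable}.
\end{equation}
Indeed, if $A \preceq B$ meets $A' \preceq B'$, then by b) the smaller of $A$ and $A'$ has both $B$ and $B'$ as ancestors.

Fix $B_0 \in \B$. Given $B \in \B$, by c) we reach a common ancestor after $p$ steps from $B$ and $q$ steps from $B_0$, for some $p,q \ge 0$. Passing to a higher common ancestor adds the same number to $p$ and $q$. Thus $\mathrm{gen}(B) = p-q$ is well defined, and $\mathrm{gen}(\widehat{B}) = \mathrm{gen}(B)-1$. We claim that
$$
\Pi_k = \big\{ Q(B) : \mathrm{gen}(B) = k \big\}
$$
is a partition of $\Omega$ for each $k \in \Z$. Distinct balls of one generation are not comparable, so they give disjoint sets by \eqref{eqcomp}. By b), the balls of $\B$ containing a point $x \in \Omega$ form a chain, with arbitrarily small radii. One of them therefore has generation at least $k$, and its ancestor $B$ of generation $k$ satisfies $x \in Q(B)$. This proves the claim. Let $\Sigma_k$ be the $\sigma$-algebra on $\supp(\mu)$ generated by $\Pi_k$. Its atoms of positive measure are the sets in $\Pi_k$, by \eqref{eqballs}.

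Property i) follows from $Q(B) \subset Q(\widehat{B})$, and v) follows from c) and \eqref{eqballs}. Radii decrease at least by the factor $\alpha$ from parent to child, so the diameter of the atom of $\Pi_k$ containing a given $x \in \Omega$ tends to $0$ as $k \to \infty$. Freezing a bounded continuous function $f$ at one point of each atom, we obtain uniformly bounded $\Sigma_k$-measurable functions which converge to $f$ on $\Omega$, hence in the weak-$*$ topology. Bounded continuous functions are weak-$*$ dense in $L_\infty(\mu)$, so ii) holds.

An atom $Q$ may be equal to $Q(B)$ for several balls $B$. These form a chain by \eqref{eqcomp}, and their radii are bounded below because $0 < \mu(Q) \le (5r(B))^n$. We let $B_Q$ be the smallest one. Then iii) is \eqref{eqballs}.

It remains to prove iv). Let $Q \ne \Omega$ be an atom. By c), some ancestor $A$ of $B_Q$ has $Q(A) \supsetneq Q$, so there is also a largest ball $B$ with $Q(B) = Q$. Then $Q(\widehat{B}) \supsetneq Q$, and by \eqref{eqcomp} every ball $A$ with $Q(A) \supsetneq Q$ is an ancestor of $\widehat{B}$. This shows that
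$$
R = Q(\widehat{B}) \quad \mbox{and} \quad B_R = \widehat{B}.
$$
Let $x \in Q$ and $y \in \Omega \setminus 6B_Q$, so that $|x-y| \ge r(B_Q)$. Since $\Omega \cap B \subset Q \subset 5B_Q$, the point $y$ is not in $B$ and the center $z = x_B$ is in the closure of $5B_Q$. Thus $|x-z| \le 10 \, r(B_Q)$, and we have
\begin{equation} \label{eqcenter}
y \notin B \quad \mbox{and} \quad |z-y| \le 11 |x-y|.
\end{equation}
Say that $B \in \B_k$ and $\widehat{B} \in \B_j$. We split $\alpha \widehat{B} \setminus B$ into the part where $|z-y| \ge r_j$ and the annuli $r_{i+1} \le |z-y| < r_i$ with $j \le i < k$. By \eqref{eqcenter}, e) and the growth condition,
\begin{align*}
11^{-n} \int_{\alpha B_R \setminus 6B_Q} \frac{d\mu(y)}{|x-y|^n}
& \le \frac{\mu(\alpha \widehat{B})}{r_j^n} + \sum_{i=j}^{k-1} \frac{\mu(B(z,r_i))}{r_{i+1}^n} \\
& \le \alpha^n + \alpha^n \sum_{i \ge j} \Big( \frac{\alpha^n}{\beta} \Big)^{i-j} \le \frac{2\alpha^n}{1-\alpha^n/\beta}. \qedhere
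\end{align*}
\end{proof}

\begin{remark} \label{remnull}
An exceptional null set is necessary, even with the constants of \cite{CP}. Take $d\mu = \frac12 e^{-1/|x|} dx$ on $\R$ and $\alpha > 100$. If $B$ has radius $r$ and $0 \in 28B$, then $B \subset (-29r,29r)$ and $\alpha B \supset [58r,60r]$, so $\mu(\alpha B) \ge e^{1/(58r)} \mu(B)$. The doubling balls with $0 \in 28B$ therefore have radii, and hence measures, bounded below. If each $\Sigma_k$ had an atom containing $0$ and satisfying $B_Q \subset Q \subset 28B_Q$ exactly, these atoms would decrease to a set of positive measure. Every function in $\bigcup_k L_\infty(\Sigma_k,\mu)$ would be constant on it, contrary to ii).
\end{remark}

\begin{remark}
The David-Mattila lattice has cubes at every scale and location, and they have small boundaries. Neither feature is part of \cite[theorem A]{CP}, and we claim neither. Outside the construction of the filtration, the decay along nondoubling cubes of the lattice is used once in \cite{CP}, to estimate the scales between an atom and its parent in the sparse bound. Concentric balls serve the same purpose. With $Q$ and $R$ as in iv) and $x,x' \in Q$, we have
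$$
\int_{\alpha B_R \setminus 6B_Q} \frac{|f(y)|}{|x-y|^n} \, d\mu(y) \, \lesssim_{n,\alpha,\beta} \, M^c f(x') := \sup_{r>0} \frac{1}{\mu(B(x',5r))} \int_{B(x',r)} |f| \, d\mu.
$$
Indeed, keep the notation of the last proof. For $i<k$ we have $|x'-z| < 5r_k \le r_i$, whence $B(z,r_i) \subset B(x',2r_i)$ and $B(x',10r_i) \subset B(z,r_{i-2})$. Since $\alpha \widehat{B} \subset B(z,r_{j-2})$, \eqref{eqcenter} bounds the integral by
$$
11^n M^c f(x') \sum_{i=j-2}^{k-1} \frac{\mu(B(z,r_{i-2}))}{r_{i+1}^n}.
$$
The terms with $i<j+2$ are at most $\alpha^{3n}$ each, and the others decay geometrically by e).
\end{remark}

\section{\bf Upper doubling metric measure spaces} \label{secmetric}

The linear structure of $\R^d$ played no role above. To pass to metric spaces we only have to revisit the places where we counted separated points or used the growth condition. As usual, a ball in $X$ comes with a specified center and radius.

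\begin{proof}[Proof of theorem \ref{thmB}]
Bounded subsets of $X$ are totally bounded and have finite measure. In particular $X$ is separable, $\mu$ is $\sigma$-finite and $X \setminus \supp(\mu)$ is null. The assumptions on $\lambda$ give
\begin{equation} \label{eqlambda}
\lambda(x,tr) \le (2t)^n \lambda(x,r) \quad \mbox{for } t \ge 1.
\end{equation}
Thus $\mu(B(x,\alpha^m)) = O(\alpha^{mn})$ as $m \to \infty$, which is what the first part of lemma \ref{lemdoub} requires. The bound $O(\alpha^{kd})$ in its second part is the geometric doubling condition. The proof of proposition \ref{proptree}, the definition of $\Sigma_k$ and the proofs of i), ii) and v) now apply without change.

Since $\mu$ may have point masses, there might be no smallest ball $B$ with $Q(B) = Q$. By \eqref{eqballs} this only happens when $Q$ is a single point, and in that case we let $B_Q$ be any of these balls. Then iii) holds. In the proof of iv), minimality was only used to identify $B_R$ with $\widehat{B}$, and $R$ is never a single point. So we still have \eqref{eqcenter}, with the same meaning of $B$, $z$, $j$ and $k$.

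Fix $x \in Q$. Since $x \in 5B \subset 5\widehat{B}$, both $\alpha \widehat{B}$ and $B(z,r_j)$ lie in $B(x,2\alpha r_j)$, and their measures are $\lesssim \lambda(x,r_j)$. Let $y \in \Omega \setminus 6B_Q$. By \eqref{eqcenter} and \eqref{eqlambda}, we have $\lambda(x,\rho(x,y)) \gtrsim \lambda(x,r_j)$ if $\rho(z,y) \ge r_j$, while for $j \le i < k$
$$
r_{i+1} \le \rho(z,y) < r_i \quad \Longrightarrow \quad \lambda(x,\rho(x,y)) \gtrsim \alpha^{-n(i-j)} \lambda(x,r_j).
$$
The implicit constants depend only on $n$ and $\alpha$. Together with e), these estimates yield
\[
\int_{\alpha B_R \setminus 6B_Q} \frac{d\mu(y)}{\lambda(x,\rho(x,y))} \lesssim \frac{\mu(\alpha \widehat{B})}{\lambda(x,r_j)} + \frac{\mu(B(z,r_j))}{\lambda(x,r_j)} \sum_{i \ge j} \Big( \frac{\alpha^n}{\beta} \Big)^{i-j} \lesssim_{n,\alpha,\beta} 1. \qedhere
\]
\end{proof}

\end{document}
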